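\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A Folk Theorem for Gradient Ascent:\\ When Slow Learning Earns Monopoly Profits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a folk theorem for pricing algorithms that are guaranteed to converge to the competitive price. In a symmetric oligopoly with smooth demand and any number of firms, each firm runs gradient ascent on an increasing function of its own current profit. It chooses this function, its initial price and its learning-rate schedule. Equilibrium requires that no firm can raise its discounted profit by switching to any other algorithm, gradient-based or not. Under strategic complementarity, and for every discount rate, the symmetric equilibrium profits are exactly those strictly between the competitive and the monopoly profit. Under strategic substitutability, they all lie below the competitive profit. The equilibrium schedule has a closed form and always decays like $1/t$. Each firm's total regret is finite, even when it earns almost the monopoly profit.
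\end{abstract}

\section{Introduction}

As firms hand their prices to learning algorithms, competition authorities need to know which algorithms can be left alone. Those that condition on past prices can learn to reward and punish \cite{calvano}. Myopic algorithms, which only move towards what is most profitable today, look safe, because in standard models of price competition they converge to the one-shot Nash equilibrium \cite{milgrom,bichler,nisan}. Askenazi-Golan, Plumb, Possnig and Zhang \cite{source} observed that this argument ignores the transition, and that firms may slow their algorithms down on purpose. Two questions follow. How much profit can firms collect on the way to competition? And would a firm keep a myopic algorithm if it could replace it with one built to exploit its rivals?

We show that firms can collect almost the entire monopoly profit, in an equilibrium from which no replacement is profitable. For a regulator, this means that guaranteed convergence to the competitive price, myopic updating and finite regret do not, even together, keep discounted profits away from the monopoly level.

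We study a meta-game among $n$ firms with continuous prices and general demand. Each firm runs gradient ascent and selects three of its ordinary settings: the initial price, the learning-rate schedule, and the scale on which profit is measured, such as profit itself or its logarithm. None of these settings changes the direction of an update, which always points towards the firm's current best response. We test equilibrium against all deviations, so that gradient ascent must be a best response to gradient ascent among all algorithms.

Our main result is a folk theorem for this meta-game (Theorem~\ref{thm:folk}). If prices are strategic complements, the set of symmetric equilibrium profits is exactly the open interval between the competitive and the monopoly profit. Every initial price above the competitive one, including the monopoly price, is chosen in some strict equilibrium. The theorem holds for every discount rate and every number of firms, and it covers linear and logit demand. Complementarity is essential. With strategic substitutes, every symmetric equilibrium pays less than the one-shot Nash equilibrium (Theorem~\ref{thm:subs}).

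The mechanism has two parts. A firm that undercuts steepens its rivals' gradients and so speeds up their price cuts. The equilibrium learning rate makes this cost equal, at every date, to the marginal gain from undercutting. Undercutting also lowers the rivals' profits, and on a concave reward scale a lower profit means a larger step. With enough concavity, an algorithm reacts strongly to being undercut while barely moving on the equilibrium path. Prices then stay near the monopoly level for most of the discounted horizon.

We further show that incentives determine the learning-rate schedule. Given the initial price and the reward scale, at most one schedule forms a symmetric equilibrium (Proposition~\ref{prop:char}). In every such equilibrium the learning rate decays like $1/t$, the classical step size of Robbins and Monro \cite{robbins}, although the model contains no noise (Proposition~\ref{prop:tail}). Finally, near-monopoly profits do not require identical firms: in a duopoly they survive all small asymmetries (Proposition~\ref{prop:asym}).

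\subsection{Related Literature}

The closest work is \cite{source}, from which we take the discounted meta-game over gradient dynamics and the idea that its outcome turns on complementarity. There, two firms choose constant learning rates in a Prisoner's Dilemma with a given initial state. Equilibria are constructed for initial states near a critical value, and their gain over the competitive payoff tends to zero as that value is approached. The authors ask whether firms that also chose their initial states would start near full cooperation. We show that they can do so in markets with continuous prices, and we determine how much they can earn. Their stage game has a corner equilibrium and is not a special case of ours.

Other papers also make the algorithm a strategic choice. Conjeaud \cite{conjeaud} proves that equilibrium exploration rates of Q-learners yield supra-competitive payoffs, without determining which payoffs arise. Brown and MacKay \cite{mackay} study the choice of pricing frequency. Arunachaleswaran et al.\ \cite{threats} obtain supra-competitive prices in an approximate equilibrium among all algorithms, in which one duopolist minimises swap regret and the other does not learn. In our equilibria, which are exact, every firm learns and every firm has finite regret. The folk theorem of \cite{bounds} concerns given learning rules that converge to history-dependent strategies of the repeated game. Our algorithms converge to the one-shot equilibrium. Xu and Zhao \cite{xu} study the slow breakdown of collusion among memoryless learners with given parameters.

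The requirement that learning algorithms be best responses to one another goes back to Brafman and Tennenholtz \cite{brafman}. Standard algorithms often fail it \cite{deng,bsv,bajaj}. We identify a large class of games in which suitably tuned gradient ascent meets it, for firms that know the game. Our result also bears on the proposal of Hartline, Long and Zhang \cite{hartline} to certify non-collusion by low regret, since long-run averages of regret do not control discounted profits.

Several ingredients have earlier sources. Principals gain from distorting their agents' objectives in \cite{fjk,kolumbus}. Our distortions are strictly increasing, so they preserve all one-shot preferences. Learning faster when doing badly is the ``win or learn fast'' principle of Bowling and Veloso \cite{bowling}, and resembles the aspiration rules that support cooperation in \cite{karandikar}. Smooth reactions replace trigger strategies in \cite{kalai,friedman}. Our optimality proofs use the verification method of optimal control \cite{krotov}.

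\section{The Model}

There are $n\ge2$ firms, each setting a price in $I=[\underline p,\bar p]$. The profit $\pi_i$ of firm $i$ is a smooth function on $I^n$, and the game is symmetric. We write $\partial_j$ for the derivative with respect to $p_j$. At the profile $(p,\dots,p)$, define
\[
\Pi(p)=\pi_1,\qquad d(p)=-\partial_1\pi_1,\qquad s(p)=\partial_2\pi_1,\qquad b(p)=\partial_1\partial_2\pi_1 .
\]
Thus $d$ is the marginal gain from undercutting, $s$ is the benefit from one rival's price increase, and $\Pi'=(n-1)s-d$. We assume throughout:
\begin{itemize}
\item[(A1)] $\partial_j\pi_i>0$ for $j\ne i$.
\item[(A2)] $\partial_i\pi_i$ is positive when $p_i=\underline p$ and negative when $p_i=\bar p$, and $\partial_i^2\pi_i<0$ wherever $\partial_i\pi_i=0$.
\item[(A3)] $d$ has exactly one zero $p^N$, with $d'(p^N)>0$, and $\Pi''<0$ wherever $\Pi'=0$.
\end{itemize}
Then $p^N$ is the unique symmetric Nash price, which we call competitive, and $d(p)$ has the sign of $p-p^N$. The function $\Pi$ has a unique maximiser $p^M\in(p^N,\bar p]$, the monopoly price, and $\Pi'>0$ on $[\underline p,p^M)$. Let $\pi^N=\Pi(p^N)$ and $\pi^M=\Pi(p^M)$ be the corresponding profits per firm.

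Prices are \emph{strategic complements} if $\partial_i\partial_j\pi_i>0$ for $j\neq i$ wherever $\partial_i\pi_i=0$, so that best responses slope upwards. They are \emph{strategic substitutes} if $\partial_i\partial_j\pi_i<0$ at these points.

The two standard demand systems satisfy (A1)--(A3) and have strategic complements whenever $0<\underline p<p^N<\bar p$. Measure prices net of a common marginal cost, so that $\pi_i=p_iD_i$. Linear and logit demand are
\begin{equation}\label{eq:demand}
D_i=1-p_i+\frac{\sigma}{n-1}\sum_{j\ne i}p_j
\qquad\text{and}\qquad
D_i=\frac{e^{-p_i/\tau}}{a_0+\sum_j e^{-p_j/\tau}},
\end{equation}
with $\sigma\in(0,1)$, $\tau>0$ and $a_0\ge0$. The linear case is immediate. In the logit case, $\partial_i\pi_i=D_i[1-p_i(1-D_i)/\tau]$. The term $p_i(1-D_i)$ has a positive derivative in $p_i$ and along the diagonal, and a negative one in $p_j$. Moreover, $(\ln\Pi)''<0$.

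\subsection{Delegation and Learning Dynamics}

A \emph{gradient algorithm} is a triple $(p_0,\psi,\gamma)$. Here $p_0\in I$ is the initial price. The \emph{reward scale} $\psi$ is a smooth function with $\psi'>0$, defined on an open interval containing all feasible profits. The \emph{schedule} $\gamma\colon[0,\infty)\to(0,\infty)$ is continuous and satisfies $\int_0^\infty\gamma=\infty$. A firm $i$ that uses this algorithm sets its price by
\begin{equation}\label{eq:dyn}
\dot p_i(t)=\gamma(t)\,\partial_i(\psi\circ\pi_i)=\gamma(t)\,\psi'(\pi_i)\,\partial_i\pi_i,\qquad p_i(0)=p_0 .
\end{equation}
By (A2) the price stays in $I$, so no projection is needed. The only market data the algorithm uses are its own current profit and marginal profit. Under complementarity, no choice of settings can change the long-run outcome.

\begin{proposition}[Guaranteed Convergence]\label{prop:conv}
Suppose prices are strategic complements. Under any profile of gradient algorithms, identical or not, every price converges to $p^N$.
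\end{proposition}

This is a version of the convergence theorem of Milgrom and Roberts \cite{milgrom}. All proofs are in the Appendix.

\subsection{The Meta-Game}

Fix a discount rate $r>0$. Firms choose their algorithms simultaneously, and firm $i$ receives
\[
V_i=r\int_0^\infty e^{-rt}\,\pi_i\bigl(p_1(t),\dots,p_n(t)\bigr)\,dt .
\]

\begin{definition}\label{def:eq}
A profile of gradient algorithms is an \emph{equilibrium} if no firm can raise its payoff by following some measurable price path $x\colon[0,\infty)\to I$ while the other firms continue to update by \eqref{eq:dyn}. It is \emph{strict} if every path that differs from the firm's equilibrium path on a set of positive measure pays strictly less. It is \emph{symmetric} if all firms use the same triple.
\end{definition}

Any algorithm that a firm might adopt produces a price path or a lottery over price paths. An equilibrium in this sense is therefore a Nash equilibrium among all algorithms. It is also a Nash equilibrium of every smaller meta-game that contains it, such as one in which firms choose only their initial prices and schedules.

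\subsection{Example}

Consider the logit duopoly with $a_0=0$, $\tau<1/2$ and $I=[\tau,1]$. Then $p^N=2\tau$, $\pi^N=\tau$, $p^M=1$ and $\pi^M=1/2$. As $\tau\to0$ the goods become perfect substitutes and the competitive profit vanishes. Let both firms start at the monopoly price and run gradient ascent on log profit:
\[
\dot p_i=\gamma(t)\Bigl(\frac1{p_i}-\frac{1-D_i}{\tau}\Bigr),\qquad p_i(0)=1 .
\]
The more market share a firm takes, the faster its rival's price falls.

\begin{example}[Half of the Monopoly Profit]\label{ex:logit}
There is exactly one schedule for which these algorithms form a symmetric equilibrium. The equilibrium is strict, and its price path is given by
\[
\int_{2\tau}^{p(t)}f=e^{-rt}\int_{2\tau}^{1}f,\qquad f(p)=\Bigl(\frac{p}{p-2\tau}\Bigr)^2\exp\Bigl(-\frac{2\tau}{p-2\tau}\Bigr).
\]
As $\tau\to0$, we have $p(t)\to e^{-rt}$ and $V_i\to1/4$.
\end{example}

Thus ordinary gradient ascent on log profit secures half of the monopoly profit in a market where one-shot competition yields almost nothing.

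\section{Colluding on the Way Down}\label{sec:results}

We return to the general stage game and fix a reward scale $\psi$. Define
\[
k(p)=\psi'(\Pi(p)),\qquad B(p)=b(p)-\frac{\psi''(\Pi(p))}{\psi'(\Pi(p))}\,s(p)\,d(p).
\]
The product $kB$ is the cross derivative of $\psi\circ\pi_1$ on the diagonal, so $B$ measures complementarity as the algorithm perceives it. A concave scale raises $B$ at prices above $p^N$. No scale can change $B(p^N)=b(p^N)$.

Call $p_0\ne p^N$ \emph{admissible} if $(p_0-p^N)B>0$ on the closed interval between $p^N$ and $p_0$. For $p\ne p^N$ in this interval, let
\begin{equation}\label{eq:f}
f(p)=\frac{B(p)}{k(p)\,d(p)^3}\exp\Bigl(\int_{p_0}^{p}\frac{B\,\Pi'}{d^2}\Bigr),\qquad F(p)=\int_{p^N}^{p}f .
\end{equation}
The \emph{canonical} price path and schedule are defined by
\begin{equation}\label{eq:canon}
F(p(t))=e^{-rt}F(p_0),\qquad \gamma(t)=r\,\Bigl(\frac{F}{fkd}\Bigr)(p(t)).
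\end{equation}
Lemma~\ref{lem:canon} shows that both are well defined.

\begin{proposition}[The Equilibrium Schedule]\label{prop:char}
Suppose $b(p^N)\ne0$.
\begin{enumerate}
\item[(i)] If $(p_0,\psi,\gamma)$ is a symmetric equilibrium, then $p_0$ is admissible, and the price path and schedule are canonical. Each firm earns
\begin{equation}\label{eq:value}
V=\frac1{F(p_0)}\int_{p^N}^{p_0}\Pi(p)f(p)\,dp .
\end{equation}
\item[(ii)] For every $\psi$ there is $\eps>0$ such that, if $(p_0-p^N)\,b(p^N)>0$ and $|p_0-p^N|<\eps$, the canonical schedule gives a strict symmetric equilibrium for every $r>0$.
\end{enumerate}
\end{proposition}

Up to normalisation, $f$ is the density of the discounted time spent at each price. It does not depend on $r$, because more patient firms learn proportionally more slowly. Note also that starting at the competitive price is never a symmetric equilibrium. A small move away from $p^N$ has a second-order cost and a first-order effect on the rivals' prices.

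\subsection{Strategic Substitutes}

With strategic substitutes, a firm that cuts its price near $p^N$ induces its rivals to raise theirs. Nothing then deters undercutting in the last stage of a descent towards $p^N$. Since every descent passes through this stage, no reward scale can support high prices.

\begin{theorem}[No Collusion under Substitutability]\label{thm:subs}
Suppose prices are strategic substitutes. Symmetric equilibria exist for every $r>0$. In each of them, $p(t)<p^N$ for all $t$ and $V<\pi^N$.
\end{theorem}

If $p_i$ is read as minus the firm's output, the theorem says that delegation makes quantity competition fiercer.

\subsection{Strategic Complements}

For $\rho>0$, let $\psi_\rho(\pi)=-e^{-\rho\pi}/\rho$. On this scale the step taken along the profit gradient is $\gamma(t)e^{-\rho\pi_i}$, and $B=b+\rho sd$. The following is our main result.

\begin{theorem}[Folk Theorem for Gradient Ascent]\label{thm:folk}
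Suppose prices are strategic complements. There is $\bar\rho$, depending only on the stage game, such that the following hold for every $r>0$.
\begin{enumerate}
\item[(i)] For every $\rho\ge\bar\rho$ and every $p_0\in(p^N,\bar p]$, there is exactly one schedule $\gamma$ for which $(p_0,\psi_\rho,\gamma)$ is a symmetric equilibrium. It is the canonical schedule, and the equilibrium is strict.
\item[(ii)] Fix $p_0\in(p^N,p^M]$ and let $\rho\to\infty$. In these equilibria, $p(t)\to p_0$ for every $t$, and $V\to\Pi(p_0)$.
\item[(iii)] The set of symmetric equilibrium payoffs, over all gradient algorithms, is exactly the open interval $(\pi^N,\pi^M)$.
\end{enumerate}
\end{theorem}

The theorem needs no patience. It also needs no hidden state or change of regime: after any deviation, each algorithm keeps moving towards its current best response under the same rule. For large $\rho$, however, the acceleration that follows a loss of profit works as a punishment. This punishment is written entirely into the scale on which profit is recorded.

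The main difficulty is global optimality, because a deviating firm faces a control problem that need not be concave. We proceed in two stages. In Appendix~\ref{app:ver}, we add a total derivative to the firm's payoff so that it can be maximised date by date. The problem then reduces to two static conditions: the firm should want to match its rivals' price, and the best common price should be the canonical one. In Appendix~\ref{app:folk}, we show that both conditions hold at all prices above $p^N$ at once when $\rho$ is large.

Although the equilibria differ greatly in profit, they all end in the same way. Let $\Theta=b(p^N)\Pi'(p^N)/d'(p^N)^2$.

\begin{proposition}[Rate of Convergence and Regret]\label{prop:tail}
Suppose prices are strategic complements. In every symmetric equilibrium, as $t\to\infty$,
\[
\gamma(t)\,\psi'(\pi^N)\sim\frac1{d'(p^N)\,t},\qquad p(t)-p^N\sim\frac{\Theta}{rt}.
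\]
Each firm's cumulative excess profit diverges, while its total regret is finite:
\begin{gather*}
\int_0^T\bigl[\Pi(p(t))-\pi^N\bigr]dt\sim\frac{\Theta\,\Pi'(p^N)}{r}\ln T,\\
\int_0^\infty\Bigl[\max_{x\in I}\pi_1\bigl(x,p(t),\dots,p(t)\bigr)-\Pi(p(t))\Bigr]dt<\infty .
\end{gather*}
\end{proposition}

Near $p^N$ the gain from undercutting is proportional to $p-p^N$, and so is the learning rate that offsets it. The price therefore falls at a speed proportional to $(p-p^N)^2$, which gives the $1/t$ law. The regret above is measured against the best price at every instant, so it bounds external and swap regret. Every symmetric equilibrium thus passes any test that asks only for average regret to vanish.

Without a reward scale, firms still earn supra-competitive profits, but they need not be able to approach the monopoly profit.

\begin{proposition}[Unscaled Profit]\label{prop:linear}
Let demand be linear, as in \eqref{eq:demand}, and let $\psi(\pi)=\pi$. For every $p_0\in(p^N,\bar p]$, the canonical schedule gives a strict symmetric equilibrium. Writing $p^*=1/(2-2\sigma)$ for the unconstrained monopoly price, every such equilibrium satisfies
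\[
r\int_0^\infty e^{-rt}\,\frac{p(t)-p^N}{p^*-p^N}\,dt<\frac{2\sigma(1-\sigma)}{2\sigma(1-\sigma)+(n-1)(2-\sigma)^2}\le\frac1{4n-3}.
\]
\end{proposition}

Finally, we allow the firms to differ, for example in cost or quality.

\begin{proposition}[Unequal Firms]\label{prop:asym}
Let $n=2$, suppose prices are strategic complements, and fix $\eps>0$. Consider any duopoly, symmetric or not, whose profit functions are sufficiently close to $(\pi_1,\pi_2)$ in the $C^\infty$ topology. For every $r>0$, it has a strict equilibrium in gradient algorithms in which prices converge to a one-shot Nash equilibrium and each firm earns more than $\pi^M-\eps$.
\end{proposition}

\section{Conclusion}

When prices are strategic complements, gradient ascent always reaches the competitive price. Firms can nevertheless tune it so that they earn almost the monopoly profit and none of them can do better with any other algorithm. An authority that examines only the limit of an algorithm, the direction of its updates or its long-run regret will find nothing wrong. The harm depends on the initial price, on the speed of learning relative to discounting, and on how that speed responds to a fall in profit.

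Our model assumes exact gradients, continuous time, and designers who know demand. Its solution concept is Nash equilibrium in algorithms, so rivals do not redesign their algorithms after a deviation. Noise is the most important omission, since a very concave scale reacts to demand shocks as well as to undercutting. It would be useful to know how much of the interval $(\pi^N,\pi^M)$ survives a given level of noise. We also leave open the characterisation of asymmetric equilibria and the case of large differences between firms.

\begin{thebibliography}{99}\small
\bibitem{threats} E.~R. Arunachaleswaran, N.~Collina, S.~Kannan, A.~Roth and J.~Ziani. Algorithmic collusion without threats. arXiv:2409.03956, 2024.
\bibitem{bounds} G.~Askenazi-Golan, D.~Mergoni Cecchelli, E.~Plumb and C.~Possnig. The bounds of algorithmic collusion: $Q$-learning, gradient learning, and the folk theorem. arXiv:2411.12725, 2024.
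\bibitem{source} G.~Askenazi-Golan, E.~Plumb, C.~Possnig and Y.~Zhang. Delegate pricing to algorithms: When slow and steady wins the race. arXiv:2610.11675, 2026.
\bibitem{bajaj} S.~Bajaj, P.~Das, Y.~Vorobeychik and V.~Gupta. Rationality of learning algorithms in repeated normal-form games. arXiv:2402.08747, 2024.
\bibitem{bichler} M.~Bichler, J.~Durmann and M.~Oberlechner. Online optimization algorithms in repeated price competition: Equilibrium learning and algorithmic collusion. arXiv:2412.15707, 2024.
\bibitem{bowling} M.~Bowling and M.~Veloso. Multiagent learning using a variable learning rate. \emph{Artificial Intelligence}, 136, 2002.
\bibitem{brafman} R.~Brafman and M.~Tennenholtz. Efficient learning equilibrium. \emph{Artificial Intelligence}, 159, 2004.
\bibitem{bsv} W.~Brown, J.~Schneider and K.~Vodrahalli. Is learning in games good for the learners? arXiv:2305.19496, 2023.
\bibitem{mackay} Z.~Brown and A.~MacKay. Competition in pricing algorithms. \emph{American Economic Journal: Microeconomics}, 15, 2023.
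\bibitem{calvano} E.~Calvano, G.~Calzolari, V.~Denicol\`o and S.~Pastorello. Artificial intelligence, algorithmic pricing, and collusion. \emph{American Economic Review}, 110, 2020.
\bibitem{conjeaud} I.~Conjeaud. Algorithmic collusion with endogenous exploration. arXiv:2312.02644, 2023.
\bibitem{deng} Y.~Deng, J.~Schneider and B.~Sivan. Strategizing against no-regret learners. arXiv:1909.13861, 2019.
\bibitem{fjk} C.~Fershtman, K.~Judd and E.~Kalai. Observable contracts: Strategic delegation and cooperation. \emph{International Economic Review}, 32, 1991.
\bibitem{friedman} J.~Friedman and L.~Samuelson. Subgame perfect equilibrium with continuous reaction functions. \emph{Games and Economic Behavior}, 2, 1990.
\bibitem{hartline} J.~Hartline, S.~Long and C.~Zhang. Regulation of algorithmic collusion. In \emph{Proceedings of the Symposium on Computer Science and Law}, 2024.
\bibitem{kalai} E.~Kalai and W.~Stanford. Conjectural variations strategies in accelerated Cournot games. \emph{International Journal of Industrial Organization}, 3, 1985.
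\bibitem{karandikar} R.~Karandikar, D.~Mookherjee, D.~Ray and F.~Vega-Redondo. Evolving aspirations and cooperation. \emph{Journal of Economic Theory}, 80, 1998.
\bibitem{kolumbus} Y.~Kolumbus and N.~Nisan. How and why to manipulate your own agent: On the incentives of users of learning agents. arXiv:2112.07640, 2021.
\bibitem{krotov} V.~F. Krotov. \emph{Global Methods in Optimal Control Theory}. Marcel Dekker, 1996.
\bibitem{milgrom} P.~Milgrom and J.~Roberts. Rationalizability, learning, and equilibrium in games with strategic complementarities. \emph{Econometrica}, 58, 1990.
\bibitem{nisan} N.~Nisan and E.~Zerah. Domination-avoiding learning agents cannot collude. arXiv:2606.01275, 2026.
\bibitem{robbins} H.~Robbins and S.~Monro. A stochastic approximation method. \emph{Annals of Mathematical Statistics}, 22, 1951.
\bibitem{seeley} R.~T. Seeley. Extension of $C^\infty$ functions defined in a half space. \emph{Proceedings of the American Mathematical Society}, 15, 1964.
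\bibitem{xu} Z.~Xu and W.~Zhao. Memoryless algorithmic collusion: Sure to fail, slow to fall. arXiv:2409.01147, 2024.
\end{thebibliography}

\appendix
\section{Appendix}

We repeatedly use \emph{single crossing}: if a $C^1$ function on an interval has a positive derivative at each of its zeros, then it has at most one zero, and it is negative to the left and positive to the right of that zero.

\subsection{Proof of Proposition~\ref{prop:conv}}

\begin{proof}
Let $L=\limsup_{t\to\infty}\max_ip_i(t)$, and suppose $L>p^N$. Then $\partial_i\pi_i(L,\dots,L)<0$. Lower the rivals' prices one at a time. Complementarity and single crossing show that $\partial_i\pi_i<0$ whenever $p_i=L$ and $p_j\le L$ for all $j$. By compactness there are $\eps,c>0$ such that, for every $i$, we have $\psi_i'(\pi_i)\partial_i\pi_i\le-c$ whenever $p_i\ge L-\eps$ and $\max_jp_j\le L+\eps$.

The last inequality holds from some date on. Since $\int\gamma_i=\infty$, each $p_i$ is then at most $L-\eps$ at some later date, and it cannot exceed that level again. This contradicts the definition of $L$. The same argument gives $\liminf_{t\to\infty}\min_ip_i(t)\ge p^N$.
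\end{proof}

\subsection{Preliminary Results of Section~\ref{sec:results}}

Assume $b(p^N)\neq0$. Let firm 1 follow a path $x(\cdot)$ while its rivals use $(p_0,\psi,\gamma)$. By symmetry and uniqueness of solutions, the rivals share a price $y(t)$. At the profile $(x,y,\dots,y)$, define
\[
\pi(x,y)=\pi_1,\qquad v(x,y)=\pi_2,\qquad g(x,y)=\partial_2\pi_2,\qquad G=\psi'(v)\,g .
\]
Subscripts $x$ and $y$ denote partial derivatives. Firm 1 maximises $\int_0^\infty e^{-rt}\pi(x,y)\,dt$ subject to
\begin{equation}\label{eq:control}
\dot y=\gamma(t)\,G(x,y),\qquad y(0)=p_0 .
\end{equation}
On the diagonal, $\pi_x=-d$, $G=-kd$ and $G_x=kB$. Where $B(p)\ne0$, define at $(p,p)$
\begin{equation}\label{eq:defs}
a=-G,\qquad \mu=-\pi_x/G_x,\qquad \ell=\mu a,\qquad K=\Pi-\ell,\qquad h=\pi_y+\mu G_y .
\end{equation}
Thus $a=kd$, $\mu=d/(kB)$ and $\ell=d^2/B$. Adding $\pi_x+\mu G_x=0$ to $h$, and rewriting \eqref{eq:f}, we obtain
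\begin{equation}\label{eq:hf}
h=\Pi'-\mu a'=K'+\mu'a,\qquad f=\frac1{a\ell}\exp\int_{p_0}^p\frac{\Pi'}{\ell}.
\end{equation}
For $p\ne p^N$, let $\phi=K'/\mu$. Explicitly,
\begin{equation}\label{eq:phi}
\phi=k\Bigl(\frac{B\,\Pi'}{d}-2d'+\frac{dB'}{B}\Bigr).
\end{equation}
Write $z=p-p^N$ and $w(t)=e^{-rt}/\gamma(t)$. Both $a$ and $\mu$ have simple zeros at $p^N$, and $\Theta=\Pi'/(\mu'a')$ there. Hence, as $z\to0$ from either side,
\begin{equation}\label{eq:asy}
\frac{f'}{f}=\frac{\Theta}{z^2}+O\Bigl(\frac1{|z|}\Bigr),\qquad \ln|f|=-\frac{\Theta}{z}+O\bigl(\bigl|\ln|z|\bigr|\bigr).
\end{equation}
Changing the lower limit $p_0$ in \eqref{eq:hf} only multiplies $f$ by a positive constant. The function $\Gamma=F/(fa)$ therefore depends on neither $p_0$ nor $r$.

\begin{lemma}[The Canonical Schedule]\label{lem:canon}
Let $p_0$ be admissible. Then \eqref{eq:canon} defines a path $p(t)$ and a schedule $\gamma(t)=r\Gamma(p(t))$, and $x=y=p(t)$ solves \eqref{eq:control}. We have $\Gamma(p)\to0$ as $p\to p^N$. As $t\to\infty$,
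\begin{equation}\label{eq:rates}
p(t)-p^N\sim\frac{\Theta}{rt},\qquad \gamma(t)\sim\frac1{a'(p^N)\,t},\qquad w(t)\to0 .
\end{equation}
Moreover,
\begin{equation}\label{eq:w}
\dot w=-e^{-rt}\phi(p(t)),\qquad \frac{d}{dt}\bigl[w\,\mu(p(t))\bigr]=-e^{-rt}h(p(t)).
\end{equation}
\end{lemma}

\begin{proof}
Admissibility gives $f>0$ and $\Theta z>0$ between $p^N$ and $p_0$. By \eqref{eq:asy}, $f\to0$ at $p^N$. So $F$ is finite, strictly increasing and of the sign of $z$, and $p(t)$ is well defined and tends to $p^N$. Since $a$ also has the sign of $z$, the function $\gamma$ is continuous and positive. Differentiating \eqref{eq:canon} gives $\dot p=-rF/f=-\gamma a$, which is \eqref{eq:control} on the diagonal.

By \eqref{eq:asy}, $(z^2f)'/f\to\Theta$, so l'H\^opital's rule gives $F/f\sim z^2/\Theta$. Hence $\Gamma\sim z/(\Theta a'(p^N))$ and $\frac{d}{dt}(1/z)\to r/\Theta$. This proves \eqref{eq:rates}, and in particular $\int\gamma=\infty$.

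Finally, $w=(fa)(p(t))/(rF(p_0))$, and $(fa)'/(fa)=K'/\ell$ by \eqref{eq:hf}. Therefore $\dot w=-w\gamma aK'/\ell=-e^{-rt}\phi$. It follows that $\frac{d}{dt}(w\mu)=-e^{-rt}(K'+\mu'a)=-e^{-rt}h$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:char}(i)}

\begin{proof}
Let $p(t)$ be the common price in a symmetric equilibrium. It solves $\dot p=-\gamma a(p)$ and is interior for $t>0$.

\emph{Step 1: The Euler equation.} Take an open interval of positive dates on which $B(p(t))\ne0$, and a smooth function $\eta$ with compact support in it. For small $|\eps|$, the implicit function theorem gives a path $x_\eps$ in $I$, equal to $p$ outside the support of $\eta$, such that
\[
G(x_\eps,p+\eps\eta)=G(p,p)+\eps\dot\eta/\gamma .
\]
This deviation induces $y=p+\eps\eta$, and $\partial_\eps x_\eps=(\dot\eta/\gamma-G_y\eta)/G_x$ at $\eps=0$. The derivative of the payoff at $\eps=0$ must vanish, so
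\[
\int\bigl[-w\mu\,\dot\eta+e^{-rt}h\,\eta\bigr]dt=0 .
\]
As $\eta$ is arbitrary, $w\mu$ is $C^1$ on the interval and $\frac{d}{dt}(w\mu)=-e^{-rt}h$.

\emph{Step 2: Admissibility.} If $p_0=p^N$, then $p(t)\equiv p^N$, $\mu=0$ and $h=\Pi'(p^N)>0$, which contradicts Step 1. Hence $p_0\ne p^N$, and $p(t)$ tends to $p^N$ with $\dot p\ne0$. Define $\tilde f(p(t))=e^{-rt}/|\dot p(t)|$. This function is positive and continuous on the range of the path, including $p_0$. Its integral over the prices between $p^N$ and $p(t)$ is $e^{-rt}/r$.

Let $p_1$ be the zero of $B$ in this range that is closest to $p^N$, or $p_1=p_0$ if there is none. Strictly between $p^N$ and $p_1$, regard $\Lambda=w\mu$ as a function of the price. Step 1 and \eqref{eq:hf} give
\[
\Lambda'/\Lambda=h/\ell=\Pi'/\ell-a'/a .
\]
Since $\tilde f=|\Lambda/\ell|$, it is a positive multiple of $|f|$ there, with $f$ given by \eqref{eq:f}. If $\Theta z<0$, then \eqref{eq:asy} shows that $\tilde f$ is not integrable near $p^N$. Hence $(p_0-p^N)b(p^N)>0$. If $B(p_1)=0$, then $f\to0$ at $p_1$, which contradicts $\tilde f(p_1)>0$. So $p_0$ is admissible.

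\emph{Step 3: The schedule.} Integrating $\tilde f$ now gives $F(p(t))=e^{-rt}F(p_0)$, and $\gamma=-\dot p/a$ is canonical. The change of variable $p=p(t)$ gives \eqref{eq:value}.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:char}(ii)}

\begin{proof}
For small $\eps$, the initial price is admissible. By (A2) and compactness, $\pi(x,p^N)\le\pi^N-2c(x-p^N)^2$ for some $c>0$. Since $\pi_y(p^N,p^N)=\Pi'(p^N)$, smoothness gives a constant $C$ with
\[
\pi(x,y)-\pi(x,p^N)-\Pi'(p^N)(y-p^N)\le C\,|y-p^N|\bigl(|x-p^N|+|y-p^N|\bigr).
\]
We can therefore fix $Q$ so large that, on $I^2$,
\begin{equation}\label{eq:J}
\begin{split}
J(x,y)&:=\pi(x,y)-\pi^N-\Pi'(p^N)(y-p^N)-Q(y-p^N)^2\\
&\le-c\bigl[(x-p^N)^2+(y-p^N)^2\bigr].
\end{split}
\end{equation}
With $p=p(t)$ the canonical path, let $U(t,y)=w\mu(p)(y-p)+(Q/r)e^{-rt}(y-p)^2$. Along any deviation, $U(t,y(t))$ is zero at $t=0$ and tends to zero as $t\to\infty$. Adding its derivative to the payoff and using \eqref{eq:w}, we find
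\[
\int_0^\infty e^{-rt}\bigl[\pi(x,y)-\Pi(p)\bigr]dt=\int_0^\infty e^{-rt}J^{p(t)}(x(t),y(t))\,dt,
\]
where
\begin{align*}
J^p(x,y)={}&\pi(x,y)-\Pi(p)-h(p)(y-p)-Q(y-p)^2\\
&+\bigl[\mu(p)+2Q\,\Gamma(p)(y-p)\bigr]\bigl[G(x,y)-G(p,p)\bigr].
\end{align*}
By \eqref{eq:defs}, $J^p$ and its gradient vanish at $(p,p)$. As $p\to p^N$, both $\mu$ and $\Gamma$ tend to zero, so $J^p\to J$ in $C^2(I^2)$. By \eqref{eq:J}, the Hessian of $J$ is negative definite on a small closed disc around $(p^N,p^N)$, and $J$ is bounded above by a negative constant outside it. For $p$ near $p^N$, the function $J^p$ is thus strictly concave on the disc and negative outside it. So $J^p<0$ except at $(p,p)$. Since $p(t)$ lies between $p^N$ and $p_0$, the equilibrium is strict when $\eps$ is small. The choice of $\eps$ does not involve $r$.
\end{proof}

\subsubsection{Proofs of Theorem~\ref{thm:subs} and Proposition~\ref{prop:tail}}

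\begin{proof}[Proof of Theorem~\ref{thm:subs}]
Here $b(p^N)<0$. Existence follows from Proposition~\ref{prop:char}(ii). By part (i), every symmetric equilibrium has $p(t)<p^N$ for all $t$, and hence $\Pi(p(t))<\pi^N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
The two rates follow from Proposition~\ref{prop:char}(i) and \eqref{eq:rates}, since $a'(p^N)=\psi'(\pi^N)d'(p^N)$. The expansion $\Pi(p)=\pi^N+\Pi'(p^N)z+O(z^2)$ gives the cumulative profit. Together with \eqref{eq:J}, it also gives $\max_x\pi(x,p)-\Pi(p)=O(z^2)$. This is $O(t^{-2})$ along the path.
\end{proof}

\subsection{Global Optimality}\label{app:ver}

Define $H(x,y)=\pi(x,y)+\mu(y)G(x,y)$. By \eqref{eq:defs}, $H_x(y,y)=0$ and $H(y,y)=K(y)$.

\begin{lemma}[Verification]\label{lem:ver}
Suppose that $B>0$ on $[p^N,\bar p]$ and that
\begin{itemize}
\item[(R1)] for each $y\in(p^N,\bar p]$, the unique maximiser of $H(\cdot,y)$ on $I$ is $x=y$;
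\item[(R2)] $\phi$ is strictly decreasing on $(p^N,\bar p]$.
\end{itemize}
Then, for every $p_0\in(p^N,\bar p]$, the canonical path is the unique best response, up to null sets, to rivals who use the canonical schedule. Hence this schedule gives a strict symmetric equilibrium.
\end{lemma}

\begin{proof}
Let $M(y)=\int_{p^N}^y\mu$ for $y\ge p^N$, and $M(y)=0$ otherwise. Since $\mu(p^N)=0$, the function $M$ is $C^1$. Define
\[
L^t(x,y)=\pi(x,y)+M'(y)G(x,y)-\phi(p(t))M(y).
\]
Along any deviation, \eqref{eq:control} and \eqref{eq:w} give $\frac{d}{dt}[wM(y)]=e^{-rt}[L^t-\pi](x,y)$. Therefore
\begin{equation}\label{eq:ident}
\int_0^Te^{-rt}\pi(x,y)\,dt=w(0)M(p_0)-w(T)M(y(T))+\int_0^Te^{-rt}L^t(x,y)\,dt .
\end{equation}

We claim that $(p(t),p(t))$ is the unique maximiser of $L^t$ on $I^2$. For $y>p^N$, condition (R1) gives
\[
L^t(x,y)\le K(y)-\phi(p(t))M(y),
\]
with equality only at $x=y$. The derivative of the right-hand side is $\mu(y)[\phi(y)-\phi(p(t))]$. By (R2), its unique maximiser on $[p^N,\bar p]$ is $y=p(t)$. In particular, the maximum exceeds the value at $p^N$, which is $\pi^N$. For $y\le p^N$, (A1) and (A2) give $L^t(x,y)=\pi(x,y)\le\pi(x,p^N)\le\pi^N$. This proves the claim.

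Subtract from \eqref{eq:ident} the same identity for $x=y=p$, and let $T\to\infty$. The boundary terms vanish, because $w(T)\to0$ and $M$ is bounded. The remaining integrand is nonpositive, and it is negative whenever $x(t)\ne p(t)$.
\end{proof}

\begin{remark}\label{rem:general}
For $p_0>p^N$, Lemmas~\ref{lem:canon} and~\ref{lem:ver} are statements about the control problem \eqref{eq:control}. They hold for any smooth pair $(\pi,G)$ that keeps $y$ in $I$, with $\Pi(p)=\pi(p,p)$, $\phi=K'/\mu$, and the other objects given by \eqref{eq:defs} and \eqref{eq:hf}. Apart from (R1) and (R2), the proofs use only these facts: $a$ and $\mu$ are smooth on $[p^N,\bar p]$ and positive except for simple zeros at $p^N$; $\Pi'(p^N)>0$; and $\pi(x,y)\le\Pi(p^N)$ for $y\le p^N$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:folk}}\label{app:folk}

In this subsection prices are strategic complements and $\psi=\psi_\rho$. The letters $c$ and $C$ denote positive constants that depend only on the stage game and may change from line to line. We use the following consequence of compactness:
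\begin{itemize}
\item[$(*)$] If $u_1\ge0$ and $u_2$ are continuous on a compact set, and $u_2>0$ wherever $u_1=0$, then $u_2+Cu_1\ge c$ for some $c,C>0$.
\end{itemize}
By (A1), (A2), complementarity and $(*)$, we have on $I^2$
\begin{equation}\label{eq:compact}
v_x\ge c,\qquad \pi_{xx}\le C|\pi_x|,\qquad g_x\ge c-C|g| .
\end{equation}

\begin{lemma}[Matching the Rivals' Price]\label{lem:R1}
For all large $\rho$, we have $B\ge c(1+\rho d)$ on $[p^N,\bar p]$. Moreover, for each $y\in[p^N,\bar p]$, we have $H_{xx}(x,y)<0$ at every $x\in I$ with $H_x(x,y)=0$. In particular, (R1) holds.
\end{lemma}

\begin{proof}
Write $G_x=e^{-\rho v}N$, where $N=g_x-\rho v_xg$. By \eqref{eq:compact}, for large $\rho$,
\begin{equation}\label{eq:N}
N\ge c(1+\rho|g|)\qquad\text{wherever }g\le0 .
\end{equation}
On the diagonal $N=B$ and $g=-d$, which gives the first claim. Again by \eqref{eq:compact},
\[
N_x=g_{xx}-\rho v_{xx}g-\rho v_xg_x\le C(1+\rho|g|)-c\rho .
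\]
Where $g\le0$, this is at most $CN$ by \eqref{eq:N}. Where $g>0$ and $N>0$, we have $\rho g<g_x/v_x\le C$, so $N_x<0$ for large $\rho$. Thus
\begin{equation}\label{eq:Nx}
N_x\le CN\qquad\text{wherever }N>0 .
\end{equation}

For $y=p^N$ we have $H=\pi$, and the second claim is (A2). Let $y>p^N$ and suppose $H_x(x,y)=0$, that is,
\begin{equation}\label{eq:crit}
-\pi_x(x,y)=\mu(y)\,e^{-\rho v(x,y)}N(x,y).
\end{equation}
Recall that $\pi_x(y,y)=g(y,y)=-d(y)<0$. If $x\ge y$, then $\pi_x(x,y)<0$ by (A2) and single crossing. If $x\le y$, then $g(x,y)<0$ by complementarity and single crossing, so $N(x,y)>0$ by \eqref{eq:N}. In either case both sides of \eqref{eq:crit} are positive. By \eqref{eq:compact}, \eqref{eq:Nx} and \eqref{eq:crit},
\[
H_{xx}=\pi_{xx}+\mu(y)e^{-\rho v}\bigl(N_x-\rho v_xN\bigr)\le(C-c\rho)\,|\pi_x| .
\]
This is negative once $\rho>C/c$, a threshold independent of $x$ and $y$. Since $H_x(y,y)=0$, single crossing gives (R1).
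\end{proof}

Since $B=b+\rho sd$, we have $|B'|+|B''|\le C\rho$. Together with $B\ge c\rho d$, this gives
\begin{equation}\label{eq:Bder}
|B'/B|+|B''/B|\le C/d\qquad\text{on }(p^N,\bar p].
\end{equation}

\begin{lemma}[Choosing the Common Price]\label{lem:R2}
For all large $\rho$, we have $\phi'<0$ on $(p^N,\bar p]$. In particular, (R2) holds.
\end{lemma}

\begin{proof}
By \eqref{eq:phi},
\[
\phi=e^{-\rho\Pi}\Bigl(\rho s\Pi'+\frac{b\,\Pi'}{d}+R\Bigr),\qquad R=\frac{dB'}{B}-2d' .
\]
We have $R'=d'B'/B+dB''/B-d(B'/B)^2-2d''$, so \eqref{eq:Bder} gives $|R|\le C$ and $|R'|\le C/d$. Differentiating,
\begin{equation}\label{eq:dphi}
e^{\rho\Pi}\phi'=-\rho^2s\,(\Pi')^2-\rho\,\frac{b\,(\Pi')^2}{d}-\rho\,\Pi'R+\rho\,(s\Pi')'+\frac{(b\Pi')'}{d}-\frac{b\,\Pi'd'}{d^2}+R' .
\end{equation}
Fix $\delta>0$, independent of $\rho$, such that $b$, $\Pi'$ and $d'$ are positive on $[p^N,p^N+\delta]\subset I$.

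\emph{Near the competitive price.} On $(p^N,p^N+\delta]$, the second term of \eqref{eq:dphi} is negative. Hence
\[
e^{\rho\Pi}\phi'\le(-c\rho^2+C\rho)+\Bigl(\frac Cd-\frac c{d^2}\Bigr).
\]
The last bracket is at most $C^2/(4c)$, so $\phi'<0$ for large $\rho$.

\emph{Away from it.} On $[p^N+\delta,\bar p]$ we have $d\ge c$. Since also $s\ge c$,
\[
e^{\rho\Pi}\phi'\le-\rho^2s\,(\Pi')^2+\rho s\,\Pi''+C\rho|\Pi'|+C\le\rho s\Bigl(\Pi''-\frac\rho2(\Pi')^2\Bigr)+C .
\]
By (A3) and $(*)$, the last bracket is at most $-c$ for large $\rho$. So again $\phi'<0$ for large $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:folk}]
\emph{Part (i).} Choose $\bar\rho$ so that Lemmas~\ref{lem:R1} and~\ref{lem:R2} apply to every $\rho\ge\bar\rho$. Lemma~\ref{lem:ver} gives existence and strictness, and Proposition~\ref{prop:char}(i) gives uniqueness.

\emph{Part (ii).} Fix $p^N<q_1<q_2<p_0$, and let $m>0$ be the minimum of $\Pi'$ on $[p^N,q_2]$. By \eqref{eq:f}, \eqref{eq:Bder} and $B\ge c\rho d$, we have on $(p^N,q_2]$
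\[
\frac{f'}{f}=\rho\,\Pi'+\frac{B\,\Pi'}{d^2}+\frac{B'}{B}-\frac{3d'}{d}\ge\rho m+\frac{c\rho m-C}{d}\ge\rho m
\]
for large $\rho$. With $\Delta=q_2-q_1$, it follows that $f(p)\le e^{-\rho m\Delta}f(p+\Delta)$ on $(p^N,q_1]$. Integrating gives $F(q_1)\le e^{-\rho m\Delta}F(p_0)$. By \eqref{eq:canon}, $p(t)\ge q_1$ whenever $rt\le\rho m\Delta$. Since $q_1$ can be arbitrarily close to $p_0$, we have $p(t)\to p_0$ for each $t$. Dominated convergence gives $V\to\Pi(p_0)$.

\emph{Part (iii).} Take any symmetric equilibrium. By Proposition~\ref{prop:char}(i), $p_0>p^N$ and the price path is strictly decreasing, so $V<\pi^M$. Suppose a firm deviates to the constant price $p^N$. Its rivals then stay strictly above $p^N$, because $y\equiv p^N$ solves the same differential equation. By (A1) this deviation earns more than $\pi^N$. Hence $V>\pi^N$.

Conversely, let $V^*\in(\pi^N,\pi^M)$. By part (ii), there is $\rho\ge\bar\rho$ for which the equilibrium starting at $p^M$ pays more than $V^*$. For this $\rho$, the payoff \eqref{eq:value} is continuous in $p_0\in(p^N,p^M]$ and tends to $\pi^N$ as $p_0\to p^N$. It therefore takes the value $V^*$, and part (i) gives the required equilibrium.
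\end{proof}

\subsection{Proofs of Example~\ref{ex:logit} and Proposition~\ref{prop:linear}}

\begin{proof}[Proof of Example~\ref{ex:logit}]
With $z=p-2\tau$, direct computation gives
\[
\Pi=\frac p2,\quad d=\frac z{4\tau},\quad s=\frac p{4\tau},\quad b=\frac1{4\tau},\quad k=\frac2p,\quad B=\frac p{8\tau^2},\quad \mu=\tau z,\quad \phi=\frac{2\tau}{p^2z}.
\]
So $B>0$ and (R2) holds. Since $G=1/y-D_1/\tau$, the function $H$ equals $(x-y+2\tau)D_1$ plus a term free of $x$. Thus $H_x=D_1[1-(x-y+2\tau)(1-D_1)/\tau]$. This has the sign of $y-x$, because $1-D_1>1/2$ exactly when $x>y$. So (R1) holds. Lemma~\ref{lem:ver} and Proposition~\ref{prop:char}(i) give existence, strictness and uniqueness.

As $B\Pi'/d^2=1/z+2\tau/z^2$, formula \eqref{eq:f} gives the stated $f$ up to a constant. We have $f=(1+u)^2e^{-u}$ with $u=2\tau/z$. Hence $f\le4/e$, and $f\to1$ pointwise on $(0,1]$ as $\tau\to0$. By dominated convergence $F(p)\to p$. So $p(t)\to e^{-rt}$ and $V\to\int_0^1(p/2)\,dp=1/4$.
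\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Here $p^N=1/(2-\sigma)$, $k=1$, $B=b=\sigma/(n-1)$, $d=(2-\sigma)z$ and $\Pi'=2(1-\sigma)(z^*-z)$, where $z^*=p^*-p^N$. The profit $\pi$ is strictly concave in $x$ and $G$ is affine in $x$, so (R1) holds. By \eqref{eq:phi}, $\phi$ is a positive multiple of $1/z$ plus a constant, so (R2) holds. Lemma~\ref{lem:ver} gives the equilibria.

Let $\nu=2(1-\sigma)b/(2-\sigma)^2$. By \eqref{eq:f}, $f$ is proportional to $z^{-3-\nu}e^{-\nu z^*/z}$. On $(0,\infty)$, this is an inverse gamma density with mean $\nu z^*/(1+\nu)$. Truncating it at $p_0-p^N$ strictly lowers the mean, which gives the first inequality. The second follows from $(2-\sigma)^2-8\sigma(1-\sigma)=(3\sigma-2)^2\ge0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:asym}}

\begin{proof}
By Theorem~\ref{thm:folk}, fix $p_0\in(p^N,p^M)$ and $\rho\ge\bar\rho$ such that the symmetric equilibrium pays more than $\pi^M-\eps$. Below, ``close'' means convergent in $C^\infty$ as the perturbation vanishes. Conditions (A1) and (A2) survive small perturbations by compactness.

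\emph{Step 1: Relabelling prices.} At $(p^N,p^N)$, the Jacobian of the unperturbed first-order conditions has the nonzero eigenvalues $-d'$ and $-d'-2b$. So the perturbed game has a Nash equilibrium $(q_1,q_2)$ near this point. Choose diffeomorphisms $\chi_i$ of $I$, close to the identity, with $\chi_i(p^N)=q_i$. Describe firm $i$'s price by the label $\chi_i^{-1}(p_i)$. In these labels, define $\Pi_i=\pi_i$, $d_i=-\partial_i\pi_i$, $s_i=\partial_j\pi_i$ and $b_i=\partial_1\partial_2\pi_i$ on the diagonal, where $j\ne i$. Each $d_i$ has a simple zero at $p^N$ and is positive above it. The ratio $b_2\Pi_1'/(b_1\Pi_2')$ at $p^N$ equals $\chi_2'/\chi_1'$ times a factor that is independent of the labels and close to one. We can thus choose these slopes so that
\begin{equation}\label{eq:balance}
b_2\Pi_1'=b_1\Pi_2'\qquad\text{at }p^N .
\end{equation}

In labels, \eqref{eq:dyn} acquires the factor $(\chi_j')^{-2}$ for firm $j$. Given a scale $\psi_j$, set
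\[
k_j=\frac{\psi_j'(\Pi_j)}{(\chi_j')^2},\qquad A_j=-\frac{\psi_j''(\Pi_j)}{\psi_j'(\Pi_j)},\qquad B_j=b_j+A_js_jd_j .
\]
Firm $i$ then faces a problem of the form \eqref{eq:control}, with $a=k_jd_j$, $\mu=d_i/(k_jB_j)$ and density
\[
f_i=\frac{B_j}{k_j\,d_i\,d_j^2}\exp\int_{p_0}^p\frac{B_j\Pi_i'}{d_1d_2}.
\]

\emph{Step 2: Matching the two densities.} Set $\psi_1=\psi_\rho$, which determines $f_2$. We construct $\psi_2$ so that $f_1$ is proportional to $f_2$ on $(p^N,p_0]$. Put $u=1/B_2$ and substitute $A_2=(1/u-b_2)/(s_2d_2)$. The equation $f_1'/f_1=f_2'/f_2$ becomes the linear equation $z^2u'+\alpha u=\beta$, where
\[
\alpha=z^2\Bigl(\frac{f_2'}{f_2}+\frac{b_2\Pi_2'}{s_2d_2}+\frac{d_1'}{d_1}+\frac{2d_2'}{d_2}-\frac{2\chi_2''}{\chi_2'}\Bigr),\qquad
\beta=z^2\Bigl(\frac{\Pi_1'}{d_1d_2}+\frac{\Pi_2'}{s_2d_2}\Bigr).
\]
Both coefficients are smooth in $z\in[0,p_0-p^N]$ and close to their unperturbed values. At $z=0$, we have $\alpha=b_1\Pi_2'/(d_1'd_2')>0$ and $\beta=\Pi_1'/(d_1'd_2')$. Nonzero solutions of the homogeneous equation are unbounded near $0$, so there is at most one bounded solution. With $z_\theta=z/(1+\theta z)$, variation of constants gives it as
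\[
u(z)=\int_0^\infty\beta(z_\theta)\exp\Bigl(-\int_0^\theta\alpha(z_\omega)\,d\omega\Bigr)d\theta .
\]
Since $z_\omega\le1/\omega$ and $\alpha(0)>0$, the integrand decays exponentially in $\theta$, uniformly in $z$ and in small perturbations. Each $z$-derivative of $z_\theta$ grows at most polynomially in $\theta$. We may therefore differentiate under the integral to any order. So $u$ is smooth on $[0,p_0-p^N]$ and close to the unperturbed bounded solution, which is $1/B>0$.

By \eqref{eq:balance}, $u(0)=\beta(0)/\alpha(0)=1/b_2(p^N)$. Hence $A_2$ is smooth on $[p^N,p_0]$, including at $p^N$, and close to the constant $\rho$. As $p_0<p^M$, we have $\Pi_2'>0$ on this interval, so $A_2$ is a smooth function of firm 2's profit. Smooth functions on a compact interval extend to $\mathbb R$ by a linear operator that is continuous in $C^\infty$ \cite{seeley}. Extend $A_2-\rho$ in this way and solve $-\psi_2''/\psi_2'=A_2$. This gives a reward scale $\psi_2$ close to $\psi_\rho$.

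\emph{Step 3: Verification.} Consider the unperturbed game. By Lemma~\ref{lem:R1}, the function $H_x(x,y)/(x-y)$, read as $H_{xx}(y,y)$ on the diagonal, is continuous and negative on $I\times[p^N,\bar p]$. The function $K''\mu-K'\mu'$ is negative on $[p^N,\bar p]$: it equals $\mu^2\phi'$ above $p^N$, where Lemma~\ref{lem:R2} applies, and $-\Pi'\mu'$ at $p^N$. In each firm's perturbed problem, $H_x(y,y)=0$ still holds by the definition of $\mu$. Both strict inequalities therefore persist, and they give (R1) and (R2). The other conditions of Remark~\ref{rem:general} persist as well.

Since $f_1$ and $f_2$ are proportional, the two problems have the same canonical path $p(t)$. Let firm $j$ start at the label $p_0$ and use $\psi_j$ with the schedule $\gamma_j=-\dot p/(k_jd_j)$. This is the canonical schedule in firm $i$'s problem. Both labels then follow $p(t)$, so prices converge to $(q_1,q_2)$. By Remark~\ref{rem:general}, this path is each firm's unique best response.

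Finally, firm $i$ earns $\int_{p^N}^{p_0}\Pi_if_2\big/\int_{p^N}^{p_0}f_2$. As the perturbation vanishes, $f_2\to f$ locally uniformly on $(p^N,p_0]$. The functions $f_2$ are uniformly bounded, because they are increasing on a fixed right neighbourhood of $p^N$. So both payoffs converge to the unperturbed payoff, which exceeds $\pi^M-\eps$. None of the smallness conditions involves $r$.
\end{proof}

\end{document}
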